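\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Unique continuation with Morrey potentials]{Unique continuation for Schr\"odinger operators with Morrey potentials. The exponent $(d+2)/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong unique continuation for the inequality $|\Delta u|\le |Vu|$ in dimension $d\ge4$ when $V$ belongs to any subcritical Morrey class with integrability exponent $p\ge (d+2)/4$. In high dimensions this halves the exponent $(d-2)/2$ of Wolff and of Ruiz and Vega. The main ingredient is a weighted $L^2$ Fourier extension estimate for positively curved hypersurfaces in $\R^n$, in which the weight enters through its $L^{(n+3)/4}$ averages over tubes. The exponent $(n+3)/4$ is best possible.
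\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge4$ and a connected open set $\Omega\subset\R^d$. We consider complex-valued solutions of
\begin{equation}
\label{ineq}
|\Delta u|\le |V|\,|u|\quad\text{a.e. in }\Omega
\end{equation}
in the space used by D.~Kinzebulatov and L.~Shartser \cite{KiSh},
$$
Y_V:=\{u\in L^1_{\loc}(\Omega):\ \Delta u\in L^1_{\loc}(\Omega),\ |V|^{1/2}u\in L^2_{\loc}(\Omega)\}.
$$
Inequality (\ref{ineq}) has the \textit{strong unique continuation} (SUC) property in $Y_V$ if $u\equiv0$ is the only solution in $Y_V$ which, at some point $x_0\in\Omega$, satisfies
$$
\int_{|x-x_0|<r}|u|^2dx=O(r^k)\quad\text{as }r\to0,\ \text{for every }k.
$$
This implies \textit{weak} unique continuation: a nonzero solution cannot vanish on a nonempty open set.

We write $B(x,r)$ for an open ball, $B(r):=B(0,r)$, and $\one_S$, $|S|$, $\#S$ for the indicator, measure and cardinality of a set $S$. For a function on $\R^d$ put
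$$
[V]_{\lambda,p}:=\sup_{x,\ 0<r\le1}r^{\lambda-\frac dp}\|\one_{B(x,r)}V\|_p,\qquad
\|V\|_{F^p}:=\sup_{x,\ r>0}r^{2-\frac dp}\|\one_{B(x,r)}V\|_p .
$$
The Morrey class $M^{\lambda,p}_{\loc}(\Omega)$ consists of those $V$ for which $[\one_SV]_{\lambda,p}<\infty$ for all compact $S\subset\Omega$. It is \textit{subcritical} if $\lambda<2$. We shall use the Fefferman--Phong inequality \cite{F}
\begin{equation}
\label{FP}
\int|V||u|^2\le C\|V\|_{F^p}\int|\nabla u|^2,\qquad u\in H^1(\R^d),\quad 1<p\le d/2,
\end{equation}
and the elementary bound, valid for the same $p$,
\begin{equation}
\label{small}
\|\one_{B(x,r)}V\|_{F^p}\le Cr^{2-\lambda}[V]_{\lambda,p},\qquad r\le1,\quad\lambda\le2 .
\end{equation}

By (\ref{FP}) and (\ref{small}), the self-adjoint operator $-\Delta+V$ is defined as a form sum for real subcritical Morrey potentials with any $p>1$. The motivating question of \cite{KiSh} is whether unique continuation holds whenever the operator can be defined. On the Morrey scale it asks how small $p$ may be. D.~Jerison and C.~Kenig \cite{JK} treated $L^{d/2}_{\loc}$. S.~Chanillo and E.~Sawyer \cite{CS} reached $p>\frac{d-1}2$, and T.~Wolff \cite{W} and A.~Ruiz and L.~Vega \cite{RV} reached $p>\frac{d-2}2$. The potentials of \cite{KiSh} lie in $L^{(d-1)/2}_{\loc}$. All these exponents are $\frac d2-O(1)$.

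We show that (\ref{ineq}) has the SUC property for
$$
V\in M^{\lambda,p}_{\loc}(\Omega),\qquad \lambda<2,\qquad p\ge\frac{d+2}4 .
$$
It follows that compactly supported real potentials of this kind produce no positive eigenvalues.

The characteristic set in a Carleman estimate for $\Delta$ is a sphere in $\R^{d-1}$, and the proof comes down to a weighted estimate for the Fourier extension operator of that sphere (Theorem \ref{ext}). For the sphere this estimate is false when $p<\frac{d-1}4$, so our exponent is within $\frac34$ of the limit of the approach. To prove Theorem \ref{ext} we attach to a wave a random point and a random direction. The direction branches at certain scales, and the time coordinate branches at certain others. Each pair of such scales forces the point to spread out at a third scale. Mann's theorem on sumsets then counts the scales so obtained.

\section{Main Results}

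\begin{theorem}
\label{main}
Let $d\ge4$, $\lambda<2$, $p\ge\frac{d+2}4$ and $V\in M^{\lambda,p}_{\loc}(\Omega)$. Then (\ref{ineq}) has the SUC property in $Y_V$.
\end{theorem}

By (\ref{FP}), $Y_V$ contains every solution of (\ref{ineq}) of class $H^1_{\loc}$.

Next let $n=\nu+1\ge2$, and write points of $\R^n$ as $z=(x,t)\in\R^\nu\times\R$. Let $h$ be real and smooth near $[0,1]^\nu$, with positive definite Hessian, and set
$$
Eg(x,t):=\int_{[0,1)^\nu}e^{i(x\cdot\xi-th(\xi))}g(\xi)\,d\xi .
$$
For $r\ge1$, an \textit{$r$-tube} is a set
$$
T=\{(x,t):\ |t-t_0|\le r^2,\ |x-x_0-t\nabla h(\xi)|\le r\},\qquad \xi\in[0,1]^\nu .
$$
For a weight $w\ge0$ put
$$
\langle w\rangle_p:=\sup_{r\ge1}\ \sup_{r\text{-tubes }T}\ r^2\Bigl(\frac1{|T|}\int_Tw^p\Bigr)^{1/p}.
$$

\begin{theorem}
\label{ext}
Let $p=\frac{n+3}4$. For every $\eps>0$ there is $C=C(\eps,n,h)$ such that, for every ball $B$ of radius $R\ge1$,
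\begin{equation}
\label{tube}
\int_Bw\,|Eg|^2\le CR^\eps\langle w\rangle_p\,\|g\|_2^2 .
\end{equation}
\end{theorem}

For $h(\xi)=|\xi|^2$ the statement is false with any smaller $p$; see Section \ref{context}. An $r$-tube is covered by $O(r)$ balls of radius $r$, so $\langle w\rangle_p\le C\|w\|_{F^p(\R^n)}$. The sphere is a finite union of rotated and dilated graphs of the above type. Hence, with the same $p$,
\begin{equation}
\label{sphere}
\int_Bw\,|\widehat{g\,d\sigma}|^2\le CR^\eps\|w\|_{F^p(\R^n)}\|g\|^2_{L^2(S^{n-1})} .
\end{equation}

Section \ref{secmain} derives Theorem \ref{main} from (\ref{sphere}), and Section \ref{secext} proves Theorem \ref{ext}. The spectral consequence is the following.

\begin{theorem}
\label{eig}
Let $V\in M^{\lambda,p}_{\loc}(\R^d)$ be real and compactly supported, with $d$, $\lambda$, $p$ as in Theorem \ref{main}. Then the form sum $-\Delta+V$ has no positive eigenvalues.
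\end{theorem}

\begin{proof}
The form domain is $H^1(\R^d)$, by (\ref{FP}) and (\ref{small}). An eigenfunction with eigenvalue $k^2>0$ is an $L^2$ solution of the Helmholtz equation outside a ball, so it vanishes there by Rellich's theorem. Apply Theorem \ref{main} to $V-k^2$.
\end{proof}

\section{Historical context}
\label{context}

1) The Morrey results of \cite{CS,W,RV} concern the scale-invariant case $\lambda=2$ with a small norm, and so cover all $\lambda<2$. We know of no earlier result which covers all $\lambda<2$ with an exponent below $\frac{d-2}2$. Theorem \ref{main} does so for every $d\ge7$.

For example, let $\Gamma$ be a compact Ahlfors regular set of dimension $k$, and $V(x)=\dist(x,\Gamma)^{-\lambda}$ with $0<\lambda<2$. Then $V\in M^{\lambda,p}_{\loc}$ if $\lambda p<d-k$, and $V\notin L^p_{\loc}$ otherwise. Theorem \ref{main} applies for all such $\lambda$ when $k\le\frac d2-1$. If $k>2$ and $\lambda$ is close to $2$, then $V\notin L^{(d-2)/2}_{\loc}$, so none of \cite{JK,CS,W,RV,KiSh} applies.

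\vspace*{2mm}

2) For $p>\frac{n-1}2$, $n\ge3$, estimate (\ref{sphere}) holds without the factor $R^\eps$ \cite{CS,CR}. A.~Carbery, M.~Iliopoulou and H.~Wang \cite{CIW} proved (\ref{tube}) with $p=\frac{n+1}2$, using only the tubes with $r=R^{1/2}$. Lower bounds on $p$ come from lattice examples of the kind found in \cite{BBCRV} and \cite{LR}. Here are the computations, with $c>0$ a small constant.

Let $h=|\xi|^2$, $L\in\mathbb N$ and $A:=R/L^2\ge1$. Let $g$ be the indicator of the $c/R$-neighbourhood of $L^{-1}\Z^\nu$ in $[0,1)^\nu$. Let $w$ be the indicator of the $c$-neighbourhood of $2\pi(L\Z^\nu\times L^2\Z)\cap B(R)$. There is no cancellation in $Eg$ on the support of $w$, so the left side of (\ref{tube}) is $\gtrsim A\|g\|_2^2$. For an $r$-tube we have $\int_Tw\lesssim1$ if $r\le L$, and
$$
\int_Tw\lesssim A\bigl(\min(r,R)/L\bigr)^\nu\le A^{1+\nu/2}r^{\nu/2}\quad\text{if }r\ge L .
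$$
Thus $\langle w\rangle_q^q\lesssim1+A^{1+\nu/2}L^{-2(p-q)}$ for $q<p=\frac{n+3}4$. Taking $A$ to be a small power of $R$ shows that $p$ cannot be replaced by $q$ in Theorem \ref{ext}.

For the sphere let $q<\frac n4$. There are arbitrarily large $L$ for which $S^{n-1}$ contains $\gtrsim L^{n-2}$ points of $L^{-1}\Z^n$. Put $R=L^{n/(2q)}$. Let $g$ be the indicator of the $c/R$-neighbourhood of these points, and $w$ that of the $c$-neighbourhood of $2\pi L\Z^n\cap B(R)$. Then $\|w\|_{F^q}\lesssim1$, while the left side of (\ref{sphere}) is $\gtrsim RL^{-2}\|g\|_2^2=R^{1-4q/n}\|g\|_2^2$. So (\ref{sphere}) fails below the exponent $\frac n4$.

\vspace*{2mm}

3) Several ideas used below come from elsewhere. Freezing a Carleman weight at the scale $\tau^{-1/2}$ is done in \cite{W,KT}, and norms like that of Lemma \ref{trace} are used in \cite{HT}. Lemma \ref{local} is a form of the broad--narrow analysis of \cite{BG}. Sets of branching scales and saturation are central in \cite{H,O}. The way invariance is obtained from two independence properties in Lemma \ref{sat} is modelled on the high entropy method of \cite{EK}. Branching of directions and times along paths of wave packets is used in \cite{ZZ} to obtain sharp fractal estimates for the paraboloid in $\R^3$.

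\begin{remark}
The case $\lambda=2$ is not reached here, because of the factor $R^\eps$ in (\ref{sphere}). So Theorem \ref{main} does not contain the scale-invariant results quoted above. We also do not determine the exact Morrey threshold for unique continuation. The examples in 2) concern the estimates, and are not counterexamples to unique continuation.
\end{remark}

\section{Proof of Theorem \ref{main}}
\label{secmain}

The classes $M^{\lambda,p}_{\loc}$ grow as $p$ decreases and as $\lambda$ increases. We may therefore take $p=\frac{d+2}4$ and $\lambda=2-\delta$ with $0<\delta\le\frac12$. Constants in this section may depend on $d$ and $\delta$. Put
$$
\psi(x):=-\ln|x|+|x|^\delta,\qquad P:=e^{\tau\psi}\Delta e^{-\tau\psi}=(\nabla-\tau\nabla\psi)^2 .
$$

\begin{proposition}
\label{carl}
Let $V\ge1$ on $B(1)$ and $[V]_{\lambda,p}<\infty$. Let $u\in H^1$ have compact support in $B(\frac12)\setminus\{0\}$, with $\Delta u\in V^{1/2}L^2$. Then for $\tau\ge\tau_0(d,\delta)$
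$$
\|V^{1/2}e^{\tau\psi}u\|_2\le C[V]_{\lambda,p}\,\tau^{-\delta/4}\,\|V^{-1/2}e^{\tau\psi}\Delta u\|_2 .
$$
\end{proposition}

The proposition follows from two lemmas, proved at the end of the section.

\begin{lemma}
\label{trace}
For $W\ge0$, a unit vector $e\in\R^d$, $R\ge1$ and $v\in H^1(\R^d)$,
$$
\int W|v|^2\le C_\eps R^\eps\|W\|_{F^p}\int\Bigl(\bigl|1-|\xi|^2-2ie\cdot\xi\bigr|+R^{-1}\Bigr)|\hat v(\xi)|^2d\xi .
$$
\end{lemma}

\begin{lemma}
\label{L2}
For $\tau\ge1$ and $v\in H^2$ with compact support in $B(1)\setminus\{0\}$,
$$
\int|x|^\delta\bigl(\tau^3|x|^{-2}|v|^2+\tau|\nabla v|^2\bigr)\le C\int|x|^2|Pv|^2 .
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{carl}]
Cover $B(\frac12)\setminus\{0\}$ by balls $B_k=B(x_k,\ell_k)$, where $r_k:=|x_k|\le\frac12$ and $\ell_k:=r_k\tau^{-1/2}$, so that the doubles $2B_k$ have bounded overlap. Let $\chi_k\in C_0^\infty(2B_k)$ be standard cutoffs equal to $1$ on $B_k$. Put
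$$
\zeta_k:=\tau\nabla\psi(x_k),\qquad P_k:=(\nabla-\zeta_k)^2,\qquad \omega_k:=|\zeta_k|/\ell_k\sim\tau^{3/2}r_k^{-2}.
$$
The symbol of $P_k$ is $q_k(\xi)=|\zeta_k|^2-|\xi|^2-2i\zeta_k\cdot\xi$. Define
$$
\|w\|_{(k)}^2:=\int(|q_k|+\omega_k)|\hat w|^2,\qquad
N_k(w)^2:=\int_{2B_k}\bigl(\omega_k|w|^2+\tau^{-1/2}|\nabla w|^2\bigr).
$$
Since $|\xi|^2\le|q_k|+|\zeta_k|^2$, we have $N_k(w)\le C\|w\|_{(k)}$. Rescale by $|\zeta_k|$ and apply Lemma \ref{trace} with $R=|\zeta_k|\ell_k\sim\tau^{1/2}$ and $\eps=\delta/2$. Together with (\ref{small}) this gives
\begin{equation}
\label{c1}
\int_{2B_k}V|w|^2\le C\gamma\,r_k^\delta\,\|w\|_{(k)}^2,\qquad \gamma:=[V]_{\lambda,p}\tau^{-\delta/4}.
\end{equation}
On $2B_k$ we have $|\tau\nabla\psi-\zeta_k|\le C\ell_k^{-1}$ and $|\tau\Delta\psi|\le C\ell_k^{-2}$. Hence
\begin{equation}
\label{c2}
\|P(\chi_kw)-\chi_kP_kw\|_2+\|P_k(\chi_kw)-\chi_kPw\|_2\le C\omega_k^{1/2}N_k(w).
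\end{equation}

Let $v=e^{\tau\psi}u$. Write $Pv$ as a finite sum of functions $f_k$ carried by disjoint subsets of the balls $B_k$. Put $F_k:=\|V^{-1/2}f_k\|_2$ and $F^2:=\sum F_k^2$. Define $v_k$ by
$$
\hat v_k:=\bar q_k\,(|q_k|^2+\omega_k^2)^{-1}\hat f_k .
$$
The dual of (\ref{c1}) gives $\int(|q_k|+\omega_k)^{-1}|\hat f_k|^2\le C\gamma F_k^2$. Therefore
$$
\|v_k\|_{(k)}^2+\omega_k^{-1}\|P_kv_k-f_k\|_2^2\le C\gamma F_k^2 .
$$
Put $v':=\sum\chi_kv_k$ and $v'':=v-v'$. By (\ref{c1}), $\|V^{1/2}v'\|_2\le C\gamma F$. Since $\chi_kf_k=f_k$, estimate (\ref{c2}) gives
$$
\tau^{-3/2}\int|x|^2|Pv''|^2\le C\sum_k\omega_k^{-1}\|P(\chi_kv_k)-f_k\|_2^2\le C\gamma F^2 .
$$
In particular $v''\in H^2$, and Lemma \ref{L2} yields $\sum r_k^\delta N_k(v'')^2\le C\gamma F^2$. From $|q_k|\le\omega_k^{-1}|q_k|^2+\omega_k$ and (\ref{c2}),
$$
\|\chi_kv''\|_{(k)}^2\le C\omega_k^{-1}\|\chi_kPv''\|_2^2+CN_k(v'')^2 .
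$$
Apply (\ref{c1}) to $\chi_kv''$ and sum over $k$. We get $\int_{B(1/2)}V|v''|^2\le C\gamma^2F^2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ vanish to infinite order at $x_0$, and let $\bar B(x_0,\rho)\subset\Omega$. It is enough to show that $u=0$ on $B(x_0,\rho/4)$, because a chain of balls then gives $u\equiv0$. Rescale so that $x_0=0$ and $\rho=1$, and replace $V$ by $(1+|V|)\one_{B(1)}$.

By (\ref{ineq}) and the dual of (\ref{FP}), $\Delta u\in H^{-1}_{\loc}(B(1))$, so $u\in H^1_{\loc}(B(1))$. Pair $\Delta u$ with $\chi^2\bar u$, where $\chi$ is a cutoff to $B(2r)$. For small $r$, (\ref{FP}) and (\ref{small}) let us absorb the potential term, and
$$
\int_{B(r)}|\nabla u|^2\le Cr^{-2}\int_{B(2r)}|u|^2 .
$$
So $\nabla u$ also vanishes to infinite order.

Let $\eta\in C_0^\infty(B(\frac12))$ equal $1$ on $B(\frac14)$, and put $\eta_j(x)=\eta(x)-\eta(jx)$. Apply Proposition \ref{carl} to $\eta_ju$. For large $\tau$ the term $\eta_j\Delta u$ is absorbed by means of (\ref{ineq}), and
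$$
\|e^{\tau\psi}\eta_ju\|_2\le\|e^{\tau\psi}(2\nabla\eta_j\cdot\nabla u+u\Delta\eta_j)\|_2 .
$$
As $j\to\infty$ the contribution of $B(1/j)$ to the right side tends to $0$. Hence $\|e^{\tau\psi}\eta u\|_2\le C_u\max_{1/4\le|x|\le1/2}e^{\tau\psi}$. Since $\psi$ is strictly decreasing in $|x|\le1$, letting $\tau\to\infty$ gives $u=0$ on $B(\frac14)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trace}]
Let $e=e_d$, $\|W\|_{F^p}=1$ and $\Sigma=S^{d-2}\times\{0\}$. Where $\dist(\xi,\Sigma)\ge\frac18$, the symbol is $\gtrsim|\xi|^2$ and (\ref{FP}) applies. Elsewhere it is comparable to $\dist(\xi,\Sigma)+R^{-1}$. After a dyadic decomposition into $O(\ln 2R)$ pieces, it suffices to prove
$$
\int W|v|^2\le C_\eps\,\rho^{\eps-1}\|v\|_2^2
$$
when $\hat v$ is supported within $1/\rho$ of $\Sigma$, $\rho\ge8$. Multiply $v$ by translates of $\phi(\cdot/\rho)$, where $\phi$ is a Schwartz function with spectrum in $B(1)$ and $|\phi|\ge1$ on a unit cube. This reduces the integral to one cube $Q'\times I\subset\R^{d-1}\times\R$ of side $\rho$, with $\hat v$ supported within $2/\rho$ of $\Sigma$.

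Put $w(x'):=\one_{Q'}(x')\rho^{-1}\int_IW(x',x_d)\,dx_d$. Let $B'\subset\R^{d-1}$ be a ball of radius $r\le\rho$. Covering $B'\times I$ by $O(\rho/r)$ balls of radius $r$ gives $\int_{B'}w^p\le Cr^{d-1-2p}$. The same bound holds for $r>\rho$, because $d-1-2p\ge0$. So $\|w\|_{F^p(\R^{d-1})}\le C$. With $g_{s,\xi_d}(\omega):=\hat v(s\omega,\xi_d)$, the Cauchy--Schwarz inequality gives
$$
|v(x',x_d)|^2\le C\rho^{-2}\iint_{|s-1|,\,|\xi_d|\le2/\rho}\bigl|\widehat{g_{s,\xi_d}d\sigma}(-sx')\bigr|^2\,ds\,d\xi_d .
$$
Integrate against $W$ over $Q'\times I$, and apply (\ref{sphere}) with $n=d-1$ to the weight $\rho w$. Note that $\frac{n+3}4=p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Write $x=e^{-t}\omega$ with $t>0$, and $v=|x|^{1-d/2}w$. On spherical harmonics of degree $k$,
$$
|x|^{1+d/2}Pv=(\partial_t-\varphi'-\mu)(\partial_t-\varphi'+\mu)w,\qquad \mu=k+\tfrac{d-2}2,\quad\varphi=\tau(t+e^{-\delta t}).
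$$
Here $\varphi'\ge\tau/2$ and $\varphi''=\tau\delta^2e^{-\delta t}$. Integration by parts gives
$$
\|(\partial_t-\varphi'\pm\mu)f\|_2^2=\|f'\|_2^2+\|(\varphi'\mp\mu)f\|_2^2+\int\varphi''|f|^2 .
$$
Applying this to both factors, we bound the squared norm of the product from below by
$$
(\tfrac\tau2+\mu)^2\int\bigl(|w'|^2+\varphi''|w|^2\bigr)dt\ge c\int e^{-\delta t}\bigl(\tau^3|w|^2+\tau\mu^2|w|^2+\tau|w'|^2\bigr)dt .
$$
Sum over the harmonics and return to the variable $x$.
\end{proof}

\section{Proof of Theorem \ref{ext}}
\label{secext}

In this section $p=1+\frac\nu4$ and $\|g\|_2=1$, and the letters $u,v,s$ denote integer scales. We work with a large integer $K$, write $\log=\log_K$, and put $\eps_K:=(\ln K)^{-1/2}$. Note that $K^{-\eps_K}\le\eps_K$. Constants $C$ depend only on $n$ and $h$, and \textit{not on $K$}, unless a subscript indicates otherwise.

A \textit{cube of level} $v\ge0$ is a half-open $K$-adic subcube $\theta$ of $\theta_0:=[0,1)^\nu$ of side $K^{-v}$. Its $K^\nu$ subcubes of level $v+1$ are its \textit{children}. Let $\xi_\theta$ be its centre and $c_\theta:=\nabla h(\xi_\theta)$. With $m:=n+1$, put
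$$
\|(x,t)\|_\theta:=K^{-v}|x-tc_\theta|+K^{-2v}|t|,\qquad
e_\theta(z):=\sup_{z'}\frac{|E(g\one_\theta)(z')|^2}{(1+\|z-z'\|_\theta)^m}.
$$
Then, for every child $\theta'$ of $\theta$,
\begin{equation}
\label{basic}
e_\theta(z)\le(1+\|z-z'\|_\theta)^me_\theta(z'),\qquad e_\theta\le K^{-\nu v}\|g\one_\theta\|_2^2,\qquad\|z\|_{\theta'}\le CK^{-1}\|z\|_\theta .
\end{equation}

\begin{proposition}
\label{disc}
Let $X\subset\Z^n\cap[0,R)^n$ be nonempty. Put $A:=\sum_{z\in X}e_{\theta_0}(z)$, and let $\cN(r)$ be the largest number of points of $X$ in an $r$-tube. Then
$$
A^p\le C_\eps R^\eps\sup_{r\ge1}r^{-\nu/2}\cN(r).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ext}]
By modulating $g$ we may replace $B$ by $[0,R)^n$. Let $\langle w\rangle_p=1$ and $\bar w(z):=\int_{z+[0,1)^n}w\le C$. The left side of (\ref{tube}) is at most $C\sum\bar w(z)e_{\theta_0}(z)$, summed over $\Z^n\cap[0,R)^n$. The points with $\bar w\le R^{-n}$ contribute $O(1)$. The others form $O(\ln 2R)$ sets $X_j=\{2^{-j}<\bar w\le2^{1-j}\}$. By H\"older's inequality, an $r$-tube contains at most $C2^{jp}r^{\nu+2-2p}=C2^{jp}r^{\nu/2}$ points of $X_j$. By Proposition \ref{disc}, each $X_j$ contributes $O(R^\eps)$.
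\end{proof}

We now set up the proof of Proposition \ref{disc} and state four lemmas. They are proved after the proposition.

\subsection{A random point and a random direction}

Fix $c_0\in(0,\frac14]$ such that $\langle Hb,b\rangle\ge4c_0|Hb||b|$ for all $b$ and all $H=D^2h(\xi)$, $\xi\in[0,1]^\nu$. Let $P_L$ be the orthogonal projection onto a subspace $L\subset\R^\nu$. Fix a finite family $\cL$ of subspaces such that every subspace $B$ satisfies $\|P_B-P_\Lambda\|\le c_0$ for some $\Lambda\in\cL$ of the same dimension. Say that $L$ is \textit{aligned} with $\Lambda$ if $\dim L=\dim\Lambda$ and $|P_\Lambda w|\ge2c_0|w|$ for all $w\in L$.

Write $\Av_La(y)$ for the average of $a(y+w)$ over $w\in L\cap B(K)$. For a large constant $C_0$, let $\cA(\Lambda)$ be the set of continuous positive functions $a$ on $\R^\nu$ such that
$$
a(y)\le C_0a(y')\ \text{ for }|y-y'|\le1,\qquad \Av_La\le C_0\ \text{ for all $L$ aligned with $\Lambda$}.
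$$
This set is convex and translation invariant, and it contains the constant $1$. Taking $L=\Lambda$ shows that $a\in\cA(\Lambda)$ has bounded averages over balls of radius $K$, and that
\begin{equation}
\label{abounds}
a\le CK^{\dim\Lambda},\qquad \Av_La\le CK^{\nu-\dim L}\ \text{ for every subspace }L .
\end{equation}

Let $\theta$ have level $v$, with $g\one_\theta\ne0$. A \textit{cell} of $\theta$ is a level set $Q$ of the map $(x,t)\mapsto(\lfloor K^{-v-1}(x-tc_\theta)\rfloor,\lfloor K^{-2v}t\rfloor)$; we regard $\theta$ as part of the data of $Q$. Fix a point $z_Q=(x_Q,t_Q)\in Q$. With $\theta'$ running over the children of $\theta$, put
$$
\Sigma_Q:=\sum_{\theta'}e_{\theta'}(z_Q),\qquad J_Q:=\{\theta':\ e_{\theta'}(z_Q)\ge\tfrac12K^{-2\nu}\Sigma_Q\},
$$
$$
a_Q(y):=\Sigma_Q^{-1}(1+|y|/K)^{-m}\,e_\theta(x_Q+K^vy,\,t_Q).
$$

\begin{lemma}
\label{local}
For each cell $Q$ there is $\Lambda_Q\in\cL$, of dimension $k$ say, such that:

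(a) $a_Q\in\cA(\Lambda_Q)$.

(b) If $v\ge1$, there are $\theta^0,\dots,\theta^k\in J_Q$ with the following property. For any $\xi^i\in\theta^i$, the vectors $w_i=K^{v+1}(\nabla h(\xi^i)-\nabla h(\xi^0))$, $1\le i\le k$, span a subspace aligned with $\Lambda_Q$, and $|\sum\alpha_iw_i|\ge|\alpha|$ for all $\alpha\in\R^k$.
\end{lemma}

Let $K^{N-1}<R\le K^N$. Choose a random point $z=(x,t)\in X$ with probability $e_{\theta_0}(z)/A$. Then choose cubes $\theta_0\supset\theta_1\supset\cdots$ as follows. Given $z$ and $\theta_v$, let $Q_v$ be the cell of $\theta_v$ containing $z$, and pick $\theta_{v+1}\in J_{Q_v}$ with probability proportional to $e_{\theta_{v+1}}(z_{Q_v})$. Each member of $J_{Q_v}$ has probability at least $\frac12K^{-2\nu}$. Put
$$
c_v:=c_{\theta_v},\qquad c_\infty:=\lim c_v,\qquad\Lambda_v:=\Lambda_{Q_v},\qquad\rho_v:=\log\bigl(e_{\theta_v}(z)/\Sigma_{Q_v}\bigr).
$$

For discrete random variables $F$ and $G$, let $\iota(F)$ be minus the logarithm of the probability of the value taken by $F$, and let $\iota(G\,|\,F):=\iota(F,G)-\iota(F)$. These are random variables. By (\ref{basic}), the transition probability to $\theta_{v+1}$ is at most $Ce_{\theta_{v+1}}(z)/\Sigma_{Q_v}$. Multiplying these bounds gives
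\begin{equation}
\label{start}
\log A+\nu N\le\iota(z,\theta_N)+\log\|g\one_{\theta_N}\|_2^2+\sum_{v<N}\rho_v+\frac{CN}{\ln K}.
\end{equation}

Let $t_s:=K^s\lfloor K^{-s}t\rfloor$, and set $\theta_v:=\theta_0$ for $v<0$. Define
$$
Y(v,s,u):=K^{-u}\bigl(x-(t-t_s)c_v\bigr),\qquad Z(v,s,u):=\bigl(\theta_v,\,t_s,\,\lfloor Y(v,s,u)\rfloor\bigr).
$$
Thus $Z(v,s,u)$ records the direction to accuracy $K^{-v}$, the time to accuracy $K^s$, and the position to accuracy $K^u$. The random set of \textit{branching times} is
$$
\cT:=\{s\ge0:\ \vartheta_s>\eps_K\},\qquad\vartheta_s:=\iota\bigl(t_s\,\big|\,Z(N,s+1,\lfloor s/2\rfloor+1)\bigr).
$$
It is contained in $[0,N)$, because $t_s=0$ for $s\ge N$.

\begin{lemma}
\label{count}
Let $S\subset\{0,\dots,2N\}$ be a fixed set with $0\in S$ and $\#S\le M+1$. For $\Lambda\in\cL$, $0\le u<N$ and $s\in S\cap[0,2u]$ there are random functions $a^\Lambda_{u,s}\in\cA(\Lambda)$, determined by $Z(s-u,s,u+1)$, with the following property. Put $b_{u,s}:=\log a^{\Lambda_u}_{u,s}(Y(s-u,s,u))$. Then, simultaneously for all integers $0\le U\le N$,
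$$
\log A+\nu U\le\log\cN(K^U)+\sum_{u<U}\ \min_{s\in S\cap[0,2u]}b_{u,s}+\sum_{s\ge2U}\vartheta_s+\mathcal E,
$$
where $\mathcal E\ge0$ and $\EE\,\mathcal E\le C_MN/\ln K$.
\end{lemma}

Put $\gamma(\Lambda,\Lambda'):=0$ if $\Lambda=\Lambda'$, and $\gamma(\Lambda,\Lambda'):=\nu-\dim\Lambda'$ otherwise. For $0\le u<N$ define
$$
\beta(u,s):=\min\{\gamma(\Lambda_u,\Lambda_{s-u}),\ \gamma(\Lambda_u,\Lambda_{s-u+1})\}\quad\text{if }u<s\le2u\text{ and }s-1\in\cT,
$$
and $\beta(u,s):=+\infty$ otherwise.

\begin{lemma}
\label{sat}
Let $K$ be large and $N\ge N_0(K)$. There are numbers $\eta(u,s)\ge0$, for $0\le u<N$ and $u<s\le2u$, with $\sum_{u,s}\eta(u,s)\le C\eps_KN^2$ and the following property. If $\Lambda\in\cL$ and a random function $a\in\cA(\Lambda)$ is determined by $Z(s-u,s,u+1)$, then
$$
\PP\bigl\{\Lambda_u=\Lambda,\ \log a(Y(s-u,s,u))>\beta(u,s)+\eps_K\bigr\}\le\eta(u,s).
$$
\end{lemma}

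\begin{lemma}
\label{sum}
Let $T\subset[0,\infty)$ be a finite union of bounded intervals of positive length, and $W:=\sup T$ ($W:=0$ if $T$ is empty). Let $\kappa:[0,\infty)\to[0,\nu]$ be a step function such that
$$
\kappa(y)+\kappa(y')\le\nu\ \text{ if }y+y'\in T,\qquad\kappa(y)=0\ \text{ if }2y\in T .
$$
Then $\int_0^U\kappa\le\frac\nu4(2U-|T|)$ for some $U\in[W/2,W]$.
\end{lemma}

We also use two theorems of additive combinatorics.

\vspace*{1mm}
\textit{Removal lemma} (Green \cite{G}). For every $\eps>0$ there is $\delta>0$ with the following property. Suppose that $a_1+a_2=a_3$ has at most $3\delta N^2$ solutions with $a_i\in A_i\subset\{0,\dots,3N\}$. Then all solutions can be destroyed by removing at most $\eps N$ elements from each $A_i$.

\vspace*{1mm}
\textit{Mann's theorem} \cite{M}. Let $A_1,A_2$ be sets of nonnegative integers containing $0$, with $\#(A_i\cap[1,j])\ge\alpha_ij$ for $1\le j\le J$, where $\alpha_i\ge0$ and $\alpha_1+\alpha_2\le1$. Then $\#((A_1+A_2)\cap[1,J])\ge(\alpha_1+\alpha_2)J$.

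\subsection{Proof of Proposition \ref{disc}}

Given $\eps$, take $\delta\in(0,1)$ from the removal lemma. Choose $M$ with $(1-\delta/2)^M\le\eps$, and then $K$ large in terms of $\eps$ and $M$. We may assume that $N$ is large in terms of all of these, since the claim is trivial for bounded $R$.

For $0\le u<N$, let $\kappa(u)$ be the least integer $b\in[0,\dim\Lambda_u)$ such that $\beta(u,s)\le b$ for at least $\delta N$ values of $s$. If there is no such integer, put $\kappa(u):=\dim\Lambda_u$.

\vspace*{1mm}
1) \textit{Choice of an outcome.} Let $S$ consist of $0$ and $M$ independent uniform samples from $\{1,\dots,2N\}$, independent of $z$ and the $\theta_v$. Apply Lemma \ref{count} for each value of $S$. By (\ref{abounds}), always $b_{u,s}\le\dim\Lambda_u+C/\ln K$. If $\kappa(u)<\dim\Lambda_u$, then with probability at least $1-\eps$ over $S$ some $s\in S$ has $\beta(u,s)\le\kappa(u)$. For this $s$ we have $b_{u,s}\le\kappa(u)+\eps_K$, unless an event of Lemma \ref{sat} occurs. A given $s\ge1$ belongs to $S$ with probability at most $M/2N$. Hence
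$$
\EE\sum_{u<N}\bigl(\min_sb_{u,s}-\kappa(u)\bigr)_+\le CN(\eps+M\eps_K).
$$
Given $t_{s+1}$, the variable $t_s$ takes at most $K$ values, so $\EE(\vartheta_s-1)_+\le1/\ln K$. Consequently there is an outcome for which
\begin{equation}
\label{key}
\log A+\nu U\le\log\cN(K^U)+\sum_{u<U}\kappa(u)+\#\bigl(\cT\cap[2U,\infty)\bigr)+C\eps N
\end{equation}
for all $0\le U\le N$. Fix it. Taking $U=0$ gives
\begin{equation}
\label{AT}
\log A\le\#\cT+C\eps N .
\end{equation}

2) \textit{Removal.} Call $(\kappa(u),\Lambda_u)$ the \textit{type} of $u$. There are at most $C$ types. Two types $(b,\Lambda)$ and $(b',\Lambda')$ \textit{conflict} if $b+b'>\nu$, or if they are equal and $b>0$.

Suppose that $2\le v\le u<N$ have conflicting types, and that $u+v\in\cT+1+i$ with $i\in\{0,1\}$. Put $s=u+v-i$. Then $u<s\le2u$, $s-1\in\cT$ and $v=s-u+i$, so $\beta(u,s)\le\gamma(\Lambda_u,\Lambda_v)$. In the first kind of conflict this is at most $\nu-\kappa(v)<\kappa(u)$. In the second it is $0<\kappa(u)$. By the definition of $\kappa$, each $u$ admits fewer than $\delta N$ such $s$. So for each $i$ there are at most $2\delta N^2+4N\le3\delta N^2$ ordered pairs $(u,v)$ of conflicting types with $u+v\in\cT+1+i$.

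Apply the removal lemma to each conflicting pair of types and each $i$. Let $\cT'$ be what remains of $\cT$. Let $\kappa'$ equal $0$ at the removed scales and on $[N,\infty)$, and equal $\kappa$ elsewhere. At most $C\eps N$ elements have been removed. Whenever $u+v\in\cT'+\{1,2\}$, we now have $\kappa'(u)+\kappa'(v)\le\nu$, and $\kappa'(u)=0$ if $u=v$.

\vspace*{1mm}
3) \textit{Conclusion.} The function $y\mapsto\kappa'(\lfloor y\rfloor)$ and the set $T=\cT'+[2,3)$ satisfy the hypotheses of Lemma \ref{sum}, with $W\le N+2$. Let $U_0$ be the point it provides, and $U:=\min(N,\lceil U_0\rceil)$. Then $\cT'\cap[2U,\infty)$ is empty, and by (\ref{AT})
$$
\sum_{u<U}\kappa(u)\le\tfrac\nu4(2U-\#\cT)+C\eps N\le\tfrac\nu4(2U-\log A)+C\eps N .
$$
Substituting in (\ref{key}) gives $p\log A\le\log\cN(K^U)-\frac\nu2U+C\eps N$. This proves the proposition, with $r=K^U$. \qed

\subsection{Proof of Lemma \ref{local}}

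The points $\eta_{\theta'}:=K^{v+1}(\xi_{\theta'}-\xi_\theta)$, $\theta'\in J_Q$, are $1$-separated. Let $C_1$ be a large constant. Start from any one of these points, $\eta^0$. Let $\eta^i$ be one farthest from the affine span of $\eta^0,\dots,\eta^{i-1}$, and continue as long as this distance exceeds $C_1$. We obtain points $\eta^0,\dots,\eta^k$, coming from children $\theta^0,\dots,\theta^k$. Let $B$ be the span of the vectors $\eta^i-\eta^0$, and choose $\Lambda_Q\in\cL$ with $\|P_B-P_{\Lambda_Q}\|\le c_0$. All the points lie within $C_1$ of $\eta^0+B$.

\vspace*{1mm}
(b) In the Gram--Schmidt basis, the matrix of the vectors $\eta^i-\eta^0$ is triangular. The entries of each row are bounded in modulus by its diagonal entry, which exceeds $C_1$. Hence $b:=\sum\alpha_i(\eta^i-\eta^0)$ satisfies $|b|\ge C_1|\alpha|/C$. For $v\ge1$, Taylor's formula gives
$$
w:=\sum\alpha_iw_i=D^2h(\xi_\theta)b+O(|\alpha|).
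$$
If $C_1$ is large, it follows that $|w|\ge|\alpha|$ and $\langle w,b\rangle\ge3c_0|w||b|$. Thus $|P_Bw|\ge3c_0|w|$, and so $|P_{\Lambda_Q}w|\ge2c_0|w|$.

\vspace*{1mm}
(a) Use the coordinates $\zeta=(y,\sigma)$ given by $z=z_Q+(K^vy+K^{2v}\sigma c_\theta,K^{2v}\sigma)$. After multiplication by a common unimodular factor, the functions $E(g\one_{\theta'})$ become functions $F_{\theta'}(\zeta)$ with spectrum in a fixed ball. For $\theta'\in J_Q$, the $y$-frequencies of $F_{\theta'}$ lie within $C/K$ of $\eta_{\theta'}/K$. By (\ref{basic}),
$$
|F_{\theta'}(\zeta)|^2\le Ce_{\theta'}(z_Q)(1+|\zeta|/K)^m .
$$
Let $F=\sum F_{\theta'}$, summed over all children, and let $L$ be aligned with $\Lambda_Q$. We claim that, with averages taken in $y$,
\begin{equation}
\label{orth}
\Av_L|F|^2(\zeta)\le C\Sigma_Q(1+|\zeta|/K)^m .
\end{equation}
The sum over the children outside $J_Q$ obeys this bound pointwise. For the other children, note that $|P_Bw|\ge c_0|w|$ on $L$. Since $\dim L=\dim B$, also $|P_Lb|\ge c_0|b|$ on $B$. So a unit ball contains $P_L\eta_{\theta'}$ for only $O(1)$ children $\theta'\in J_Q$. Majorize the indicator of $L\cap B(K)$ by $|\phi(w/K)|^2$, where $\phi$ is a Schwartz function on $L$ with bounded spectrum. The functions $w\mapsto\phi(w/K)F_{\theta'}(\zeta+w)$, $\theta'\in J_Q$, have boundedly overlapping spectra. Plancherel's theorem on $L$ gives (\ref{orth}).

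Now $e_\theta(\zeta)\le\sup_{\zeta'}|F(\zeta+\zeta')|^2(1+|\zeta'|)^{-m}$. The range $|\zeta'|\ge K$ contributes at most $CK^{\nu-m}\Sigma_Q(1+|\zeta|/K)^m$. Since $F$ has bounded spectrum, $|F|^2\le C|F|^2*(1+|\cdot|)^{-2m}$. So the range $|\zeta'|\le K$ contributes at most
$$
C\int|F(\zeta+\zeta'')|^2(1+|\zeta''|)^{-m}(1+|\zeta''|/K)^{-m}d\zeta''.
$$
As $m>n$, (\ref{orth}) yields $\Av_Le_\theta(\zeta)\le C\Sigma_Q(1+|\zeta|/K)^m$, that is, $\Av_La_Q\le C$. The other condition in the definition of $\cA(\Lambda_Q)$ follows from (\ref{basic}). \qed

\subsection{Proof of Lemma \ref{count}}

Write $\Phi\preceq\Psi$ if $\EE(\Phi-\Psi)_+\le C/\ln K$, and $\Phi\simeq\Psi$ if this holds in both directions. A sufficient condition for $\Phi\preceq\Psi$ is $\EE K^{\Phi-\Psi}\le C$. For all $U$ together we shall use $O_M(N)$ such relations, each a bounded number of times for a given $U$. We take $\mathcal E$ to be a constant multiple of the sum of their errors, plus $C_MN/\ln K$. The sign $\lessapprox$ denotes an inequality up to an error of this kind.

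\vspace*{1mm}
1) \textit{Rules for $\iota$.} If $q(\cdot\,|\,F)\ge0$ has total mass at most $C$ for each value of $F$, then
\begin{equation}
\label{gibbs}
\iota(G\,|\,F)\preceq-\log q(G\,|\,F),
\end{equation}
because $\EE[q(G|F)/\PP(G|F)]\le C$. Say that $F$ \textit{controls} $G$ if, given $F$, the variable $G$ takes at most $C$ values. In that case $\iota(G\,|\,F)\simeq0$, by (\ref{gibbs}). So variables which control each other can be interchanged inside $\iota$, up to $\simeq$. If $F'$ controls $F$, then
\begin{equation}
\label{mono}
\iota(G\,|\,F')\simeq\iota(G\,|\,F,F')\preceq\iota(G\,|\,F).
\end{equation}

We have $|c_{v'}-c_v|\le CK^{-v}$ for $v'\ge v$. Hence $Z(v',s',u')$ controls $Z(v,s,u)$ whenever $v'\ge v$, $s'\le s$, $u'\le u$ and $s\le u+v$. Put $I(v,s,u):=\iota(Z(v,s,u))$. Then
\begin{gather*}
\alpha(v,s,u):=I(v,s,u)-I(v,s,u+1)=\iota\bigl(\lfloor Y(v,s,u)\rfloor\,\big|\,Z(v,s,u+1)\bigr),\\
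I(v,s,u)-I(v,s',u)\simeq\iota\bigl(t_s\,\big|\,Z(v,s',u)\bigr)\qquad(s\le s').
\end{gather*}

Let $v\ge s-u$, and let $a'\in\cA(\Lambda)$ be a random function controlled by $Z(v,s,u+1)$. Put $F:=Z(s-u,s,u+1)$ and $a:=\EE(a'\,|\,F)$, which lies in $\cA(\Lambda)$ by convexity. Then
\begin{equation}
\label{transport}
\alpha(v,s,u)+\log a'(Y(v,s,u))\preceq\alpha(s-u,s,u)+\log a(Y(s-u,s,u)).
\end{equation}
To see this, let $G:=\lfloor Y(s-u,s,u)\rfloor$ and $F':=(Z(v,s,u+1),F,a')$. Both points $Y$ are within $C$ of $G$, so $\alpha(v,s,u)\simeq\iota(G\,|\,F')$, and both functions may be evaluated at $G$. Now (\ref{transport}) follows from
$$
\EE\,\frac{a'(G)\,\PP(G|F)}{a(G)\,\PP(G|F')}\le\EE\sum_{k\in\Z^\nu}\frac{a'(k)}{a(k)}\,\PP(G=k\,|\,F)=1 .
$$

Finally, let $u<N$ and $s\le2u$. Then $Z(N,s,u+1)$ controls the cell $Q=Q_u$. Put $\tilde a(y):=a_Q\bigl(y-K^{-u}(x_Q+(t_s-t_Q)c_u)\bigr)$. Then $\tilde a\in\cA(\Lambda_u)$ is controlled by $Z(N,s,u+1)$, and by (\ref{basic})
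\begin{equation}
\label{rho}
|\rho_u-\log\tilde a(Y(N,s,u))|\le C/\ln K .
\end{equation}

2) \textit{Scales above $U$.} The sum of $\tilde a$ over the lattice points of a cube of side $K$ is at most $CK^\nu$. So (\ref{gibbs}) and (\ref{rho}) give $\alpha(N,2u,u)+\rho_u\preceq\nu$, whence
$$
I(N,2u,u)-I(N,2u+2,u+1)+\rho_u\preceq\nu+\vartheta_{2u}+\vartheta_{2u+1}.
$$
Also $I(N,2N,N)\simeq\iota(\theta_N)\preceq-\log\|g\one_{\theta_N}\|_2^2$, and $I(N,0,0)=\iota(z,\theta_N)$. Summing over $U\le u<N$ and using (\ref{start}), we get
\begin{equation}
\label{upper}
\log A+\nu U\lessapprox I(N,0,0)-I(N,2U,U)+\sum_{u<U}\rho_u+\sum_{s\ge2U}\vartheta_s .
\end{equation}
For $U=0$ this is the claim, so let $U\ge1$.

\vspace*{1mm}
3) \textit{Scales below $U$.} Let $0=s_0<\dots<s_{J-1}$ be the elements of $S$ below $2U$, and let $s_J:=2U$. Put $u_j:=\lceil s_j/2\rceil$. For $u<U$ let $j(u)$ be the largest $j$ with $s_j\le2u$. Define
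\begin{gather*}
\alpha_j(u):=\alpha(s_j-u,s_j,u),\qquad\alpha^*(u):=\alpha(N,s_{j(u)},u),\\
\tau_j(u):=I(s_{j+1}-u,s_j,u)-I(s_{j+1}-u,s_{j+1},u),\\
\tau_j^*:=I(N,s_j,u_{j+1})-I(N,s_{j+1},u_{j+1}).
\end{gather*}
Telescoping and (\ref{mono}) give
\begin{equation}
\label{path}
I(N,0,0)-I(N,2U,U)=\sum_{u<U}\alpha^*(u)+\sum_{j<J}\tau_j^*,\qquad\tau_j^*\preceq\tau_j(u_{j+1}).
\end{equation}

Fix $u$ and $\Lambda$. We define $a^\Lambda_{u,s_j}$ by downward induction on $j\le j(u)$; the construction does not depend on $U$. For $j=j(u)$, apply (\ref{transport}) with $v=N$ and $s=s_j$, taking $a'=\tilde a$ if $\Lambda_u=\Lambda$ and $a'\equiv1$ otherwise. Call the resulting function $a^\Lambda_{u,s_j}$. For $j<j(u)$, put $v=s_{j+1}-u$. Apply (\ref{transport}) with this $v$, with $s=s_j$, and with
$$
a'(y):=a^\Lambda_{u,s_{j+1}}\bigl(y-K^{-u}(t_{s_j}-t_{s_{j+1}})c_v\bigr).
$$
This function is controlled by $Z(v,s_j,u+1)$, and $a'(Y(v,s_j,u))=a^\Lambda_{u,s_{j+1}}(Y(v,s_{j+1},u))$. Again call the result $a^\Lambda_{u,s_j}$. For the same $j$ and $v$, (\ref{mono}) gives
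$$
\alpha_{j+1}(u)+\tau_j(u)=\alpha(v,s_j,u)+I(v,s_j,u+1)-I(v,s_{j+1},u+1)\preceq\alpha(v,s_j,u)+\tau_j(u+1).
$$
Since $\#\cL\le C$, we may now substitute $\Lambda=\Lambda_u$. We obtain
\begin{align}
\alpha^*(u)+\rho_u&\preceq\alpha_{j(u)}(u)+b_{u,s_{j(u)}},\notag\\
\label{step}
\alpha_{j+1}(u)+b_{u,s_{j+1}}&\preceq\alpha_j(u)+b_{u,s_j}+\tau_j(u+1)-\tau_j(u)\qquad(j<j(u)).
\end{align}
Taking $a'\equiv1$ shows that (\ref{step}) also holds with both terms $b$ omitted. Use (\ref{step}) from $j(u)$ down to the index at which $b_{u,s_j}$ is least, and the version without $b$ from there down to $0$. Then sum over $u<U$. The differences of $\tau_j$ occur for $u_{j+1}\le u<U$, and add up to $\tau_j(U)-\tau_j(u_{j+1})$. With (\ref{path}) this gives
\begin{equation}
\label{lower}
I(N,0,0)-I(N,2U,U)+\sum_{u<U}\rho_u\lessapprox\sum_{u<U}\alpha_0(u)+\sum_{j<J}\tau_j(U)+\sum_{u<U}\min_sb_{u,s}.
\end{equation}

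4) \textit{Counting.} For $0\le j\le J$, let $X_j$ be the set of $(x',t')\in X$ with $t'_{s_j}=t_{s_j}$ and
$$
\bigl|K^{-U}\bigl(x'-(t'-t_{s_j})c_{s_j-U}\bigr)-\lfloor Y(s_j-U,s_j,U)\rfloor\bigr|\le C_2(j+1).
$$
This set is determined by $Z(s_j-U,s_j,U)$. For a large constant $C_2$ we have $z\in X_0\subset\dots\subset X_J$, and $\#X_J\le C_M\cN(K^U)$. Applying (\ref{gibbs}) with the uniform measure on $X_0$ gives
$$
\sum_{u<U}\alpha_0(u)=\iota\bigl(z\,\big|\,Z(0,0,U)\bigr)\preceq\log\#X_0 .
$$
Applying it with the law of $t'_{s_j}$, for $(x',t')$ uniform in $X_{j+1}$, gives $\tau_j(U)\preceq\log(\#X_{j+1}/\#X_j)$. So the first two sums on the right of (\ref{lower}) are together $\lessapprox\log\cN(K^U)$. With (\ref{upper}) this proves the lemma. \qed

\subsection{Proof of Lemma \ref{sat}}

For a signed measure on $\R^\nu$, let $\|\mu\|$ be the supremum of $\int\phi\,d\mu$ over $1$-Lipschitz functions with $|\phi|\le1$. Let $T_w$ denote translation by $w$; it preserves this norm. Put $l:=30\nu$. For $1\le v\le N$ and $1\le s\le2N$ consider
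$$
y:=Y(v,s,s-v),\qquad\sigma:=K^{-s}(t_{s-l}-t_s),\qquad\omega:=K^v(c_{v+l}-c_v).
$$
Then $0\le\sigma<1$, $|\omega|\le C$ and $Y(\infty,s,s-v)=y-\sigma\omega+O(K^{-l})$. Given $\theta_v$, the variable $\omega$ determines $\theta_{v+l}$, because $\nabla h$ is injective.

\vspace*{1mm}
1) \textit{Two independence properties.} For a shift $x_*\in\R^\nu$ define
\begin{align*}
F_{v,s}&:=\bigl(\theta_v,\ t_s,\ \lfloor K^{v-s-l}(x-tc_v+x_*)\rfloor\bigr),\\
G_{v,s}&:=\bigl(\theta_v,\ t_s,\ \lfloor K^{v-s-l}(x-(t-t_s)c_\infty+x_*)\rfloor\bigr),\\
D=D_{v,s}&:=\bigl(F_{v,s},\ \lfloor K^{v-s-l}(x-(t-t_s)c_v+x_*)\rfloor\bigr).
\end{align*}
Given $\theta_v$ and $t_s$, the variable $D$ locates $y$ in two grids of mesh $K^l$. Let $\partial_{v,s}$ be the event that $y$ is within a large constant distance of a wall of either grid. By averaging over $x_*\in[0,K^{2N+l}]^\nu$, we can fix $x_*$ so that $\sum_{v,s}\PP(\partial_{v,s})\le CK^{-l}N^2$.

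For fixed $v$, the $F_{v,s}$ form a filtration as $s$ decreases. For fixed $s$, the $G_{v,s}$ form a filtration as $v$ increases. Put
\begin{align*}
d_1(v,s)&:=\EE\sum_{\bar\omega}\bigl|\PP(\omega=\bar\omega\,|\,F_{v,s-2l})-\PP(\omega=\bar\omega\,|\,F_{v,s})\bigr|,\\
d_2(v,s)&:=\EE\sum_{\bar\sigma}\bigl|\PP(\sigma=\bar\sigma\,|\,G_{v+2l,s})-\PP(\sigma=\bar\sigma\,|\,G_{v,s})\bigr|.
\end{align*}
Here $\omega$ does not depend on $s$, $\sigma$ does not depend on $v$, and each sum has at most $K^{\nu l}$ nonzero terms. Orthogonality of martingale differences shows that $\sum_sd_1^2$ and $\sum_vd_2^2$ are at most $2lK^{\nu l}$. Hence $\sum_{v,s}(d_1+d_2)\le C_KN^{3/2}$.

Now condition on $D$. Let $r$, $q$ and $\mu$ be the laws of $\sigma$, $\omega$ and $y$. Let $\mu_\sigma$ be the law of $y$ given $\sigma$, and $\mu'_\omega$ the law of $y-\sigma\omega$ given $\omega$. Put
$$
\Delta_{\sigma\omega}:=\|\mu_\sigma-T_{\sigma\omega}\mu'_\omega\|,\qquad\Delta(D):=\sum_{\sigma,\omega}r_\sigma q_\omega\Delta_{\sigma\omega}.
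$$
We claim that
\begin{equation}
\label{indep}
\EE\,\Delta(D)\le C\bigl(K^{-l}+\PP(\partial_{v,s})+d_1(v,s)+d_2(v,s)\bigr).
\end{equation}
Let $\mu_{\sigma\omega}$ be the part of $\mu$ coming from given values of $\sigma$ and $\omega$. Then
$$
\Delta(D)\le\sum_{\sigma,\omega}\|\mu_{\sigma\omega}-r_\sigma q_\omega\mu_\sigma\|+\sum_{\sigma,\omega}\|T_{-\sigma\omega}\mu_{\sigma\omega}-r_\sigma q_\omega\mu'_\omega\| .
$$
In the first sum replace $q$ by the law $\tilde q$ of $\omega$ given $F_{v,s}$. The new sum dominates $\sum|q_\omega-\tilde q_\omega|$, as one sees by testing with constants. So the old sum is at most twice the new one. For suitable test functions, the expectation of the new sum equals
$$
\EE\sum_{\bar\omega}\bigl(\one_{\{\omega=\bar\omega\}}-\tilde q_{\bar\omega}\bigr)\phi_{D,\sigma,\bar\omega}(y).
$$
The variable $F_{v,s-2l}$ determines $\sigma$, and it determines $y$ up to $O(K^{-l})$. Hence it determines $D$ outside $\partial_{v,s}$. At a cost of $C(K^{-l}+\PP(\partial_{v,s}))$ we may therefore replace $\phi_{D,\sigma,\bar\omega}(y)$ by a function of $F_{v,s-2l}$ and $\bar\omega$ bounded by $1$. What remains is at most $d_1(v,s)$.

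The second sum is treated in the same way. Outside $\partial_{v,s}$, the variable $D$ determines $G_{v,s}$. So we may replace $r$ by a probability vector, depending on $D$, which outside $\partial_{v,s}$ is the law of $\sigma$ given $G_{v,s}$. The test functions are now evaluated at $y-\sigma\omega$. The variable $G_{v+2l,s}$ determines $\omega$, determines $y-\sigma\omega$ up to $O(K^{-l})$, and determines $D$ outside $\partial_{v,s}$. This proves (\ref{indep}). For $N\ge N_0(K)$ it follows that
\begin{equation}
\label{rare}
\sum_{v,s}\PP\{\Delta(D_{v,s})>K^{-25\nu}\}\le CK^{-1}N^2 .
\end{equation}

2) \textit{Invariance.} Keep conditioning on $D$, and let $w=(\sigma-\sigma')(\omega-\omega')$. The measure $\mu'_\omega$ is within $\Delta_{\sigma\omega}+\Delta_{\sigma\omega'}$ of $T_{\sigma(\omega'-\omega)}\mu'_{\omega'}$, and similarly with $\sigma'$ in place of $\sigma$. Hence
$$
\|\mu'_\omega-T_w\mu'_\omega\|\le\Delta_{\sigma\omega}+\Delta_{\sigma\omega'}+\Delta_{\sigma'\omega}+\Delta_{\sigma'\omega'}.
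$$
Moreover, $\mu$ is within $\sum_{\bar\sigma}r_{\bar\sigma}\Delta_{\bar\sigma\omega}$ of a convex combination of translates of $\mu'_\omega$. Therefore
\begin{equation}
\label{inv}
\sum_{\sigma,\sigma',\omega,\omega'}r_\sigma r_{\sigma'}q_\omega q_{\omega'}\,\|\mu-T_{(\sigma-\sigma')(\omega-\omega')}\mu\|\le12\Delta(D).
\end{equation}

3) \textit{Branching.} From now on $u<s\le2u$ and $v\in\{s-u,s-u+1\}$, so that $1\le v\le N$. Call a value of $t_{s-1}$, or of $\theta_{v+1}$, \textit{heavy} if its probability given $D$ is at least $K^{-4\nu}$. Each of these two variables fails to be heavy with probability at most $K^{-3\nu}$. For $\Lambda'\in\cL$, call $D$ \textit{$\Lambda'$-good} if the following three conditions hold:
\begin{itemize}
\item $\Delta(D)\le K^{-25\nu}$;
\item there are at least three heavy values of $t_{s-1}$;
\item for some cell $Q$ of $\theta_v$ with $\Lambda_Q=\Lambda'$, all members of $J_Q$ are heavy.
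\end{itemize}
We claim that
\begin{equation}
\label{good}
\PP\{s-1\in\cT,\ D\text{ is not $\Lambda_v$-good}\}\le\PP\{\Delta(D)>K^{-25\nu}\}+CK^{-\eps_K}.
\end{equation}
The variable $D$ is a function of $(z,\theta_v)$, and given $(z,\theta_v)$ each member of $J_{Q_v}$ is chosen with probability at least $\frac12K^{-2\nu}$. So the probability that $J_{Q_v}$ has a member which is not heavy is at most $2K^{-\nu}$.

Next, $Z(N,s,\lceil s/2\rceil)$ controls $D$, because $\lceil s/2\rceil\le u\le s-v+1$. Fix the value of this $Z$, and consider the possible values of $D$ which have at most two heavy values of $t_{s-1}$. Together they have $O(1)$ heavy values. If $s-1\in\cT$, the observed value of $t_{s-1}$ has probability less than $K^{-\eps_K}$ given $Z$. So the probability that $s-1\in\cT$ and $t_{s-1}$ is one of those $O(1)$ values is at most $CK^{-\eps_K}$. This proves (\ref{good}).

\vspace*{1mm}
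4) \textit{Spreading.} Let $D$ be $\Lambda'$-good, and $k=\dim\Lambda'$. Take two heavy values of $t_{s-1}$ which are not adjacent, and the heavy children $\theta^0,\dots,\theta^k$ of Lemma \ref{local}(b). Sample $\sigma,\sigma'$ from $r$ conditioned on these two values, and $\omega_i$ from $q$ conditioned on $\theta^i$, all independently. Then $|\sigma-\sigma'|\ge1/K$. By (\ref{inv}), for some sample the vectors $w_i:=(\sigma-\sigma')(\omega_i-\omega_0)$, $1\le i\le k$, satisfy
$$
\|\mu-T_{w_i}\mu\|\le CK^{16\nu}\Delta(D)\le CK^{-9\nu}.
$$
By Lemma \ref{local}(b) they span a subspace $L$ aligned with $\Lambda'$, and $|\sum\alpha_iw_i|\ge K^{-2}|\alpha|$. Also $|w_i|\le C$. So every $w\in L\cap B(K^2)$ is within $C$ of an integer combination $[w]$ of the $w_i$ with coefficients $O(K^4)$. The triangle inequality gives
\begin{equation}
\label{lattice}
\|\mu-T_{[w]}\mu\|\le C/K .
\end{equation}

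Put $Y:=Y(s-u,s,u)$. Then $|Y-\varrho y|\le C_3$, where $\varrho:=K^{s-v-u}\in\{1,1/K\}$. Since $D$ determines $\theta_{s-u}$ and $t_s$, the function $a$ now depends only on $\lfloor Y/K\rfloor$. Write $a=a_{\lfloor Y/K\rfloor}$, with $a_j\equiv1$ for the indices that do not occur, and set
$$
\Gamma:=\bigl\{\bar y\in\R^\nu:\ \log a_{\lfloor\bar y/K\rfloor}(\bar y)>\gamma(\Lambda,\Lambda')+\eps_K\bigr\}.
$$
By the definition of $\cA(\Lambda)$ and by (\ref{abounds}), $\Av_La_j\le CK^{\gamma(\Lambda,\Lambda')}$. A ball of radius $2K$ involves $O(1)$ of the functions $a_j$, and each of them changes by a bounded factor over bounded distances. So the neighbourhood $\Gamma^+$ of $\Gamma$ of any fixed radius satisfies $\Av_L\one_{\Gamma^+}\le CK^{-\eps_K}$.

Let $\phi(y):=\bigl(1-(\dist(\varrho y,\Gamma)-C_3)_+\bigr)_+$. For $w\in L\cap B(K)$, (\ref{lattice}) gives
$$
\PP(Y\in\Gamma\,|\,D)\le\int\phi\,d\mu\le\int\phi(y+[w/\varrho])\,d\mu(y)+\frac CK\le\int\one_{\Gamma^+}(\varrho y+w)\,d\mu(y)+\frac CK .
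$$
Averaging over $w$, we find $\PP(Y\in\Gamma\,|\,D)\le CK^{-\eps_K}$ for every $\Lambda'$-good $D$. Sum over $\Lambda'\in\cL$ and the two values of $v$, and use (\ref{good}). The lemma follows, with
$$
\eta(u,s):=C\eps_K+\sum_{v=s-u}^{s-u+1}\PP\{\Delta(D_{v,s})>K^{-25\nu}\}.
$$
The required bound on $\sum\eta(u,s)$ is a consequence of (\ref{rare}). \qed

\subsection{Proof of Lemma \ref{sum}}

We first record a continuous form of Mann's theorem. Let $B_1,B_2\subset[0,\infty)$ be finite unions of bounded intervals. Suppose that $|B_i\cap[0,y]|\ge\alpha_iy$ for $0\le y\le\ell$, where $\alpha_i>0$ and $\alpha_1+\alpha_2\le1$. Then
\begin{equation}
\label{mann}
|(B_1+B_2)\cap[0,\ell]|\ge(\alpha_1+\alpha_2)\ell .
\end{equation}
Indeed, the sets $A_i=\{j\ge0:\dist(j\ell/J,B_i)\le\ell/J\}$ satisfy the hypotheses of Mann's theorem, and $\frac\ell J(A_1+A_2)$ lies within $2\ell/J$ of $B_1+B_2$. Letting $J\to\infty$ gives (\ref{mann}).

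We argue by induction on the number of components of $T$. If $T$ is empty, take $U=0$. Otherwise put
$$
\Phi(y):=|\{y'\in[0,y]:\ 2y'\notin T\}| .
$$
The infimum $\rho<1$ of $\Phi(y)/y$ over $y>0$ is attained at a point $c$ such that $2c$ is the right endpoint of a component of $T$. Since $\Phi(2c)\ge2\rho c$, there is $U\in[c,2c]$ with $\Phi(U)=2\rho c$. We claim that
\begin{equation}
\label{onestep}
\int_0^U\kappa\le\nu\rho c=\tfrac\nu2\,\Phi(U).
\end{equation}
For $0<\lambda<\nu$ put
$$
B:=\{y\in[0,c]:\ \kappa(y)>\lambda\},\qquad B':=\{y\in[c,U]:\ \kappa(y)>\nu-\lambda\}.
$$
It suffices to show that $|B|+|B'|\le\rho c$, since integration in $\lambda$ then gives (\ref{onestep}). By hypothesis, $B$ and $B'$ are disjoint from $T/2$, and $B+B'$ is disjoint from $T$.

If $|B|=0$, use $|B'|\le\Phi(U)-\Phi(c)=\rho c$. Otherwise let $b$ be the essential infimum of $B$. Then
\begin{equation}
\label{tail}
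|B'\cap[2c-b,\infty)|\le\bigl(\Phi(U)-\Phi(2c-b)\bigr)_+\le\rho b .
\end{equation}
Let $T^*:=(2c-T)\cap[0,\infty)$. For $0\le y\le c$, the choice of $c$ gives
\begin{gather*}
|T^*\cap[0,y]|=y-2\bigl(\Phi(c)-\Phi(c-y/2)\bigr)\ge(1-\rho)y,\\
|B\cap[y,c]|\le\Phi(c)-\Phi(y)\le\rho(c-y).
\end{gather*}
Consider the greatest convex minorant of $y\mapsto|B\cap[b,y]|$ on $[b,c]$. It is piecewise linear and agrees with the function at its vertices. Its slopes are positive by the choice of $b$, and at most $\rho$ by the last inequality. On a linear piece $[y_0,y_1]$ of slope $\alpha$ we have $|B\cap[y_0,y_0+y]|\ge\alpha y$ for $0\le y\le y_1-y_0$. So (\ref{mann}) gives
$$
|(B+T^*)\cap[y_0,y_1]|\ge(\alpha+1-\rho)(y_1-y_0).
$$
Adding over the pieces, $|(B+T^*)\cap[b,c]|\ge|B|+(1-\rho)(c-b)$. The set $2c-B'$ is disjoint from $B+T^*$. Hence
$$
|B|+|B'\cap[c,2c-b]|\le\rho(c-b).
$$
Together with (\ref{tail}) this proves (\ref{onestep}).

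If $2U\ge W$, then $2\Phi(U)=2U-|T|$ and $U\le2c\le W$, so we are done. Otherwise apply the induction hypothesis to $\kappa(U+\cdot)$ and $(T-2U)\cap(0,\infty)$, which has fewer components. It provides $U'\in[W/2-U,\,W-2U]$. Adding its inequality to (\ref{onestep}) proves the lemma with the point $U+U'$. \qed

\begin{thebibliography}{BBCRV}

\bibitem[BBCRV]{BBCRV}
J.A. Barcel\'o, J.M. Bennett, A.~Carbery, A.~Ruiz, and M.C. Vilela.
\newblock Some special solutions of the Schr\"odinger equation.
\newblock {\em Indiana Univ. Math. J.}, 56:1581--1593, 2007.

\bibitem[BG]{BG}
J.~Bourgain and L.~Guth.
\newblock Bounds on oscillatory integral operators based on multilinear estimates.
\newblock {\em Geom. Funct. Anal.}, 21:1239--1295, 2011.

\bibitem[CIW]{CIW}
A.~Carbery, M.~Iliopoulou, and H.~Wang.
\newblock Some sharp inequalities of Mizohata--Takeuchi-type.
\newblock {\em Rev. Mat. Iberoam.}, 40, 2024; arXiv:2302.11877.

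\bibitem[CR]{CR}
F.~Chiarenza and A.~Ruiz.
\newblock Uniform $L^2$-weighted Sobolev inequalities.
\newblock {\em Proc. Amer. Math. Soc.}, 112:53--64, 1991.

\bibitem[CS]{CS}
S.~Chanillo and E.T. Sawyer.
\newblock Unique continuation for $\Delta+V$ and the C.~Fefferman--Phong class.
\newblock {\em Trans. Amer. Math. Soc.}, 318:275--300, 1990.

\bibitem[EK]{EK}
M.~Einsiedler and A.~Katok.
\newblock Invariant measures on $G/\Gamma$ for split simple Lie groups.
\newblock {\em Comm. Pure Appl. Math.}, 56:1184--1221, 2003.

\bibitem[F]{F}
C.~Fefferman.
\newblock The uncertainty principle.
\newblock {\em Bull. Amer. Math. Soc.}, 9:129--206, 1983.

\bibitem[G]{G}
B.~Green.
\newblock A Szemer\'edi-type regularity lemma in abelian groups, with applications.
\newblock {\em Geom. Funct. Anal.}, 15:340--376, 2005.

\bibitem[H]{H}
M.~Hochman.
\newblock On self-similar sets with overlaps and inverse theorems for entropy.
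\newblock {\em Ann. of Math.}, 180:773--822, 2014.

\bibitem[HT]{HT}
B.~Haberman and D.~Tataru.
\newblock Uniqueness in Calder\'on's problem with Lipschitz conductivities.
\newblock {\em Duke Math. J.}, 162:497--516, 2013.

\bibitem[JK]{JK}
D.~Jerison and C.E. Kenig.
\newblock Unique continuation and absence of positive eigenvalues for Schr\"odinger operators.
\newblock {\em Ann. of Math.}, 121:463--494, 1985.

\bibitem[KiSh]{KiSh}
D.~Kinzebulatov and L.~Shartser.
\newblock Schr\"odinger operators and unique continuation. Towards an optimal result.
\newblock arXiv preprint, 2009.

\bibitem[KT]{KT}
H.~Koch and D.~Tataru.
\newblock Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients.
\newblock {\em Comm. Pure Appl. Math.}, 54:339--360, 2001.

\bibitem[LR]{LR}
R.~Luc\`a and K.M. Rogers.
\newblock Average decay of the Fourier transform of measures with applications.
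\newblock {\em J. Eur. Math. Soc.}, 21:465--506, 2019.

\bibitem[M]{M}
H.B. Mann.
\newblock A proof of the fundamental theorem on the density of sums of sets of positive integers.
\newblock {\em Ann. of Math.}, 43:523--527, 1942.

\bibitem[O]{O}
T.~Orponen.
\newblock On the discretised $ABC$ sum-product problem.
\newblock {\em Trans. Amer. Math. Soc.}, 377, 2024.

\bibitem[RV]{RV}
A.~Ruiz and L.~Vega.
\newblock Unique continuation for Schr\"odinger operators with potential in Morrey spaces.
\newblock {\em Publ. Mat.}, 35:291--298, 1991.

\bibitem[W]{W}
T.H. Wolff.
\newblock Unique continuation for $|\Delta u|\le V|\nabla u|$ and related problems.
\newblock {\em Rev. Mat. Iberoamericana}, 6:155--200, 1990.

\bibitem[ZZ]{ZZ}
Yingyu Zhao and Yunhao Zhao.
\newblock Sharp Fourier decay of fractal measures on the paraboloid in $\mathbb R^3$.
\newblock arXiv:2612.20943, 2026.

\end{thebibliography}

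\end{document}
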